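\documentclass[11pt,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{\textbf{Asymptotic Enumeration and Structure of Privileged Words}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word is privileged if it has length at most one or is a complete return to a shorter privileged word. We give an asymptotic formula for the number $P(n)$ of privileged words of length $n$ over $k\ge2$ letters, which solves a problem of Forsyth, Jayakumar, Peltom\"aki and Shallit. The best previous upper and lower bounds differed by an unbounded factor. The formula contains one oscillating factor for each iterated logarithm of $n$. We deduce that $P(n)$ lies between constant multiples of $\alpha^{\log^*n}k^n/\Lambda(n)$ and $\beta^{\log^*n}k^n/\Lambda(n)$, where $\Lambda(n)=n\cdot\log_kn\cdot\log_k\log_kn\cdots$ and the constants $\alpha<\beta$ are explicit and best possible. We also obtain an asymptotic formula for the number of closed words. Finally, we show that a typical privileged word of length $n$ has $\log^*n+O(1)$ borders.
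\end{abstract}

\begin{keyword}
Privileged words, closed words, complete returns, borders, autocorrelation, asymptotic enumeration.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Many classes of words can be described through the way in which factors recur. A \emph{complete return} to a non-empty word $u$ is a word in which $u$ has exactly two occurrences, the first at the beginning and the second at the end. This paper deals with the two classes that arise most directly from this notion.

\begin{definition}\label{def:priv}
Words of length at most one are both \emph{closed} and \emph{privileged}. A longer word is \emph{closed} if it is a complete return to some non-empty word, and \emph{privileged} if it is a complete return to some non-empty privileged word.
\end{definition}

\noindent For example, $aababbaa$ is a complete return to $aa$, which is a complete return to $a$, so it is privileged. The word $abaab$ is closed but not privileged, and $aab$ is not closed.

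Closed words are the periodic-like words of Carpi and de Luca \cite{CaDel01}, and were used by Bucci, De Luca and Fici \cite{BDF13} to classify trapezoidal words. Privileged words were introduced by Kellendonk, Lenz and Savinien \cite{KLS13} in order to characterize subshifts with bounded powers, and their combinatorial theory was developed by Peltom\"aki \cite{Pel13}.

Fix an alphabet with $k\ge2$ letters, and let $C(n)$ and $P(n)$ be the numbers of closed and of privileged words of length $n$. We write $\log$ for the logarithm in base $k$ and $\ln$ for the natural one. For $n\ge1$, set $n_0=n$ and $n_{i+1}=\log n_i$. Let $h=\log^*n$ be the least index such that $n_h\le1$, and put
\[\Lambda(n)=n_0n_1\cdots n_{h-1}.\]

Forsyth, Jayakumar, Peltom\"aki and Shallit \cite{FJPS16} proved that $P(n)=\Omega(2^n/n^2)$ in the binary case, and asked for the true asymptotic behavior of $P(n)$ (Open Problem 13 in the preprint version). They also suggested that iterating their construction should give a lower bound involving a factor $c^{\log^*n}$. Nicholson and Rampersad \cite{NiRa18} obtained $P(n)=\Omega(k^n/(n\log^2n))$, and Rukavicka \cite{Ruk20,Ruk23} gave the first non-trivial upper bounds. The best results so far are due to Gabric \cite{Gab24}. He proved that $C(n)=\Theta(k^n/n)$ and that, for each fixed $j\ge0$, there are constants $c_j,c'_j>0$ such that
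\[
\frac{c_j}{n_j}\cdot\frac{k^n}{n_0n_1\cdots n_j}\le P(n)\le c_j'\,\frac{k^n}{n_0n_1\cdots n_j}
\]
for all large $n$. For every $j$ the ratio of these bounds tends to infinity, so they do not determine the order of magnitude of $P(n)$.

We solve the problem for every $k$. The answer involves the function of period one
\begin{equation}\label{eq:G}
G(x)=\sum_{t\in\mathbb Z}k^{x-t}\exp(-k^{x-t}).
\end{equation}
We prove (Theorem \ref{theor:main}) that there is a positive continuous function $\Psi$ on $[0,1]$ such that
\[
P(n)=\frac{k^n}{\Lambda(n)}\,G(n_1)G(n_2)\cdots G(n_h)\,\Psi(n_h)\left(1+O\Big(\frac{\log^3n}{n}\Big)\right),\qquad h=\log^*n.
\]
The function $\Psi$ is given by a rapidly convergent infinite product, and finitely many values of $P$ determine it to any prescribed accuracy (Corollary \ref{cor:finite}).

Our plan resembles that of \cite{BDF13}. There, each non-Sturmian trapezoidal word is assigned a unique central root, and the enumeration succeeds because the number of words of length $n$ with a given root depends only on the length of that root. The same paper describes a closed word as the complete return to its longest repeated prefix. We take this prefix as the root. The number of words with a given root now depends on the periods of the root as well, but in Section \ref{sec:returns} we show that this dependence is negligible even after summing its absolute value over all roots (Theorem \ref{theor:transfer}). Hence we can count the closed words whose root lies in an \emph{arbitrary} language. The tool for a single root is the autocorrelation method of Guibas and Odlyzko \cite{GuOd78,GuOd81}, which was applied to privileged words in \cite{NiRa18}. The idea of averaging autocorrelations over all words appears in the analysis of suffix trees by Jacquet and Szpankowski \cite{JaSz94}.

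Taking all words as roots, we get $C(n)\sim G(\log n)\,k^n/n$ (Theorem \ref{theor:closed}). Taking the privileged words, we get a recurrence for $P(n)$, which we solve in Section \ref{sec:formula}.

In Section \ref{sec:order} we show that the limit points of $(P(n)\Lambda(n)/k^n)^{1/\log^*n}$ fill the whole interval $[\min G,\max G]$ (Theorem \ref{theor:order}). Thus a lower bound of the kind suggested in \cite{FJPS16} does hold, and we find the best constant $c$ in it, but no single $c$ gives the order of magnitude of $P(n)$.

In Section \ref{sec:borders} we count the borders of a typical privileged word (Theorem \ref{theor:borders}). Section \ref{sec:conc} contains some remaining questions.

\section{Closed and privileged words}\label{sec:prelim}

Let $\Sigma$ be an alphabet with $k\ge2$ letters, $\Sigma^n$ the set of words of length $n$, and $\Sigma^+$ the set of non-empty words. A \emph{border} of a word $w$ is a word shorter than $w$ that is both a prefix and a suffix of $w$. An integer $m$ with $1\le m\le|w|$ is a \emph{period} of $w$ if $w$ has a border of length $|w|-m$. For $1\le m\le n$, exactly $k^m$ words of length $n$ have period $m$. A prefix of $w$ is \emph{repeated} if it occurs at least twice in $w$. Unless otherwise stated, all constants, including those implied by the $O$ notation, depend only on $k$.

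The following fact is observed in \cite{BDF13}.

\begin{lemma}\label{lem:root}
If $w$ is a complete return to $u$, then $u$ is the longest repeated prefix and the longest border of $w$.
\end{lemma}

\begin{proof}
A second occurrence of a longer prefix would begin with an occurrence of $u$ that is neither a prefix nor a suffix of $w$. So $u$ is the longest repeated prefix. It is a border, and every border is a repeated prefix.
\end{proof}

Therefore a closed word of length at least two is a complete return to exactly one word, which we call its \emph{root}. It is privileged if and only if its root is. Powers of a letter are privileged, so $P(n)>0$ for all $n$. Table \ref{tab:values} lists the first values in the binary case.

\begin{table}[ht]
\centering
\begin{small}
\begin{tabular}{c*{14}{r}}
$n$&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
$C(n)$&2&2&4&6&12&20&36&62&116&204&364&664&1220&2240\\
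$P(n)$&2&2&4&4&8&8&16&20&40&60&108&176&328&568\\ \hline
\end{tabular}
\end{small}
\caption{Binary closed and privileged words (OEIS sequences A226452 and A231208).}\label{tab:values}
\end{table}

We use only one earlier estimate for $P(n)$.

\begin{theorem}[\cite{NiRa18}]\label{theor:NR}
There is a constant $c>0$ such that $P(n)\ge c\,k^n/(n\log^2n)$ for all large $n$.
\end{theorem}

Set $g(s)=k^s\exp(-k^s)$, so that $G(x)=\sum_{t\in\mathbb Z}g(x-t)$, and put
\[\alpha=\min G,\qquad\beta=\max G.\]
Sums of this type are classical in the analysis of digital trees (cf.~\cite{FGD95}). We collect the properties that we need.

\begin{lemma}\label{lem:G}
One has $0<g(s)\le k^{-|s|}$ for all real $s$. The function $G$ is continuously differentiable, has period one, and satisfies
\begin{equation}\label{eq:fourier}
G(x)=\frac1{\ln k}\sum_{m\in\mathbb Z}\Gamma\Big(1-\frac{2\pi \mathrm{i}m}{\ln k}\Big)e^{2\pi \mathrm{i}mx}.
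\end{equation}
Moreover, $0<\alpha<1/\ln k<\beta$.
\end{lemma}

\begin{proof}
The first claim follows from $ve^{-v}\le\min\{v,1/v\}$ for $v>0$. Likewise $g'(s)=O(k^{-|s|})$, so the series \eqref{eq:G} and its derivative converge uniformly on bounded intervals. Clearly $G$ is positive and has period one. Its $m$-th Fourier coefficient is $\int_{\mathbb R}g(s)e^{-2\pi \mathrm{i}ms}\,ds$, and the substitution $v=k^s$ gives \eqref{eq:fourier}. The mean of $G$ is thus $1/\ln k$, and $G$ is not constant because $\Gamma$ has no zeros.
\end{proof}

\begin{example}\label{ex:binary}
Let $k=2$. From \eqref{eq:fourier} and $|\Gamma(1+\mathrm{i}y)|^2=\pi y/\sinh(\pi y)$ one finds $\alpha\approx1.44268$ and $\beta\approx1.44271$.
\end{example}

\begin{lemma}\label{lem:sums}
For real $x\ge2$,
\[\sum_{t\ge1}k^{-2t}\exp(-xk^{-t}/4)=O\Big(\frac1{x^2}\Big),\qquad
\sum_{t\ge1}t\,k^{-2t}\exp(-xk^{-t}/4)=O\Big(\frac{\log x}{x^2}\Big).\]
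\end{lemma}

\begin{proof}
With $s=\log x-t$, the $t$-th term of the first sum is $x^{-2}k^{2s}\exp(-k^s/4)=O(x^{-2}k^{-|s|})$. For the second sum, use also $t\le\log x+|s|$.
\end{proof}

\section{Closed words with a given root}\label{sec:returns}

For $u\in\Sigma^+$, let $b(n,u)$ be the number of complete returns to $u$ of length $n$, divided by $k^n$. In the next three lemmas we fix $u$, and write $t=|u|$ and $a=k^{-t}$. Let $\Pi$ be the set of periods of $u$ smaller than $t$, and define
\[
\theta(u)=\sum_{m\in\Pi}k^{-m},\qquad A(z)=1+\sum_{m\in\Pi}(z/k)^m,\qquad D(z)=(1-z)A(z)+az^t.
\]
Note that $0\le\theta(u)\le1$. Up to normalization, $A$ is the autocorrelation polynomial of $u$.

Let $X$ be the infinite word formed by $u$ followed by independent uniform random letters. We say that $u$ occurs \emph{at shift} $m$ if it occurs starting at the $(m+1)$-th letter of $X$. Let $r_m$ be the probability that $m$ is the least positive such shift. Then
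\begin{equation}\label{eq:br}
b(n,u)=a\,r_{n-t}\quad(n>t),\qquad\text{and}\qquad\sum_{m\ge1}r_m=1,
\end{equation}
the latter because $u$ almost surely occurs again.

The following identity goes back to Guibas and Odlyzko \cite{GuOd78,GuOd81}. We include its short proof.

\begin{lemma}\label{lem:gf}
The series $R(z)=\sum_{m\ge1}r_mz^m$ equals $1-(1-z)/D(z)$.
\end{lemma}

\begin{proof}
Let $v_m$ be the probability that $u$ occurs at shift $m$. Then $v_0=1$ and $v_m=a$ for $m\ge t$. For $0<m<t$, we have $v_m=k^{-m}$ if $m\in\Pi$ and $v_m=0$ otherwise. Hence
\[V(z)=\sum_{m\ge0}v_mz^m=A(z)+\frac{az^t}{1-z}=\frac{D(z)}{1-z}.\]
The event that $j$ is the least positive shift depends only on the first $t+j$ letters. Given this event, deleting the first $j$ letters of $X$ leaves a word distributed as $X$. So $v_m=\sum_{j=1}^mr_jv_{m-j}$ for $m\ge1$, that is, $V=1+RV$.
\end{proof}

We need a lower bound for $|A|$ that does not depend on $u$. The argument is that of Odlyzko and Poonen \cite{OdPo93} for polynomials with coefficients $0$ and $1$.

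\begin{lemma}\label{lem:zerofree}
If $|z|\le6/5$, then $1/16\le|A(z)|\le5/2$.
\end{lemma}

\begin{proof}
Put $y=z/k$, so that $|y|\le3/5$ and $A(z)=1+\sum_{m\ge1}e_my^m$ with $e_m\in\{0,1\}$. The upper bound follows at once. Moreover,
\[2A(z)=1+\frac1{1-y}+\sum_{m\ge1}(2e_m-1)y^m.\]
The real part of $1/(1-y)$ is at least $5/8$, and the last sum has modulus at most $3/2$. Thus $|2A(z)|\ge1/8$.
\end{proof}

\begin{lemma}\label{lem:single}
There is a constant $t_0$ such that, uniformly for all words $u$ of length $t\ge t_0$ and all $n>t$,
\[
b(n,u)=a^2e^{-na}+O\Big(\big(\theta(u)+ta\big)\,a^2e^{-na/4}+a\,(5/6)^{n-t}\Big).
\]
\end{lemma}

\begin{proof}
Let $t\ge10$. On the circle $|z|=6/5$ we have $|(1-z)A(z)|\ge1/80$ by Lemma \ref{lem:zerofree}, while $|az^t|\le(3/5)^t<1/160$. So $|D(z)|\ge1/160$ on this circle. Since $A$ has no zero inside it, Rouch\'e's theorem shows that $D$ has exactly one zero $\zeta$ there, and that this zero is simple. As $D(1)>0>D(6/5)$, we have $1<\zeta<6/5$. Put $\delta=\zeta-1$. By Lemma \ref{lem:gf} and the residue theorem, for $m\ge1$,
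\begin{equation}\label{eq:residue}
r_m=\frac{\delta}{-D'(\zeta)}\,\zeta^{-m-1}+O\big((5/6)^m\big).
\end{equation}

We now estimate $\zeta$. Write $\eta=\theta(u)+ta$, which is bounded. The equation $D(\zeta)=0$ reads
\begin{equation}\label{eq:delta}
\delta=\frac{a\zeta^t}{A(\zeta)},\qquad\text{where }1\le A(\zeta)\le\frac52.
\end{equation}
It gives first $\delta\le(3/5)^t$, whence $\zeta^t\le e^{t\delta}=O(1)$. Using \eqref{eq:delta} again, we get $\delta=O(a)$, and so $\zeta^t=1+O(ta)$. Also $0\le A(\zeta)-1\le\zeta^t\theta(u)=O(\eta)$. Therefore
\begin{equation}\label{eq:zeta}
\delta=a\big(1+O(\eta)\big),\qquad\ln\zeta=a\big(1+O(\eta)\big),\qquad\ln\zeta\ge\frac\delta\zeta\ge\frac56\cdot\frac25\,a=\frac a3.
\end{equation}
Next,
\[-D'(\zeta)=A(\zeta)+\delta A'(\zeta)-ta\zeta^{t-1},\]
where $0\le A'(\zeta)\le\sum_{m\ge1}m(3/5)^{m-1}$. Thus $-D'(\zeta)=1+O(\eta)$. Furthermore $-D'(\zeta)\ge1-O(ta)\ge1/2$ for $t\ge t_0$, if $t_0\ge10$ is large enough. Hence $1/(-D'(\zeta))=1+O(\eta)$, and for $m=n-t$ the main term of \eqref{eq:residue} is $a(1+O(\eta))\zeta^{-n}$.

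By \eqref{eq:zeta} and the mean value theorem, $\zeta^{-n}\le e^{-na/3}$ and
\[|\zeta^{-n}-e^{-na}|\le n\,|\ln\zeta-a|\,e^{-na/3}=O\big(\eta\,na\,e^{-na/3}\big)=O\big(\eta\,e^{-na/4}\big).\]
So $r_{n-t}=ae^{-na}+O(\eta ae^{-na/4}+(5/6)^{n-t})$, and \eqref{eq:br} concludes the proof.
\end{proof}

For a root with a short period, the error in Lemma \ref{lem:single} can be as large as the main term. However, such roots are few, and the total error is small.

\begin{theorem}\label{theor:transfer}
For $n\ge2$,
\[
\sum_{u\in\Sigma^+}\Big|\,b(n,u)-k^{-2|u|}\exp\big(-nk^{-|u|}\big)\Big|=O\Big(\frac{\log n}{n^2}\Big).
\]
\end{theorem}

\begin{proof}
We split the sum according to $t=|u|$.

If $t<t_0$, the interior of a complete return to $u$ of length $n$ contains $\lfloor(n-2)/t\rfloor$ disjoint blocks of length $t$, all different from $u$. So $b(n,u)\le(1-k^{-t})^{\lfloor(n-2)/t\rfloor}$. These finitely many roots therefore contribute an amount that is exponentially small in $n$.

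If $t>n/2$, a word of length $n$ with a root of length $t$ has period $n-t$, and there are at most $k^{n-t}$ such words (none if $t\ge n$). Since roots are unique, $\sum_{u\in\Sigma^t}b(n,u)\le k^{-t}$. This range contributes at most $2\sum_{t>n/2}k^{-t}$, which is also exponentially small.

Finally, let $t_0\le t\le n/2$. Counting the words that have each period gives
\[\sum_{u\in\Sigma^t}\big(\theta(u)+tk^{-t}\big)=\sum_{m=1}^{t-1}k^m\cdot k^{-m}+t=2t-1.\]
By Lemma \ref{lem:single}, the roots of length $t$ contribute
\[O\big(t\,k^{-2t}\exp(-nk^{-t}/4)+(5/6)^{n-t}\big).\]
We sum over $t$ and apply Lemma \ref{lem:sums}.
\end{proof}

\begin{corollary}\label{cor:language}
Let $L\subseteq\Sigma^+$ and $\lambda(t)=|L\cap\Sigma^t|/k^t$. For $n\ge2$, the number of closed words of length $n$ with root in $L$ is
\[\frac{k^n}{n}\left(\sum_{t\ge1}\lambda(t)\,g(\log n-t)+O\Big(\frac{\log n}{n}\Big)\right),\]
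where the implied constant does not depend on $L$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:root} this number is $k^n\sum_{u\in L}b(n,u)$. Apply Theorem \ref{theor:transfer}, noting that $k^{-t}\exp(-nk^{-t})=g(\log n-t)/n$.
\end{proof}

\begin{theorem}\label{theor:closed}
For $n\ge2$,
\[C(n)=\frac{k^n}{n}\left(G(\log n)+O\Big(\frac{\log n}{n}\Big)\right).\]
In particular, $nC(n)/k^n$ has lower limit $\alpha$ and upper limit $\beta$, and does not converge.
\end{theorem}

\begin{proof}
Take $L=\Sigma^+$ in Corollary \ref{cor:language}. By Lemma \ref{lem:G}, the terms of $G(\log n)$ with $t\le0$ add up to $O(1/n)$. The last claim holds because every point of $[0,1]$ is a limit point of the fractional parts of $\log n$.
\end{proof}

\section{An asymptotic formula for privileged words}\label{sec:formula}

Let $p(n)=P(n)/k^n$, and define, for real $x\ge0$,
\begin{equation}\label{eq:F}
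F(x)=\sum_{t\ge1}p(t)\,k^{-t}\exp(-xk^{-t}).
\end{equation}
Since $0<p(t)\le1$, the function $F$ is positive, decreasing, continuously differentiable and at most $1$. Corollary \ref{cor:language}, applied to the set of non-empty privileged words, gives
\begin{equation}\label{eq:pF}
p(n)=F(n)+O\Big(\frac{\log n}{n^2}\Big)\qquad(n\ge2).
\end{equation}
This relation serves two purposes. It expresses $p(n)$ through the values $p(t)$ with $t$ near $\log n$. It also shows that those values vary slowly with $t$, because $F$ does. Together, these facts yield an approximate functional equation for $F$.

\begin{lemma}\label{lem:Fbounds}
There is a constant $c>0$ such that $F(x)\ge c/(x\log^2x)$ for all $x\ge2$. In the same range, $F'(x)=O(x^{-2})$.
\end{lemma}

\begin{proof}
For large $x$, the lower bound follows from $F(x)\ge F(\lceil x\rceil)$, relation \eqref{eq:pF} and Theorem \ref{theor:NR}. It extends to all $x\ge2$ because $F$ is positive and continuous. Since $|F'(x)|\le\sum_{t\ge1}k^{-2t}\exp(-xk^{-t})$, the second claim follows from Lemma \ref{lem:sums}.
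\end{proof}

\begin{lemma}\label{lem:rho}
The function
\[\rho(x)=\frac{k^xF(k^x)}{G(x)F(x)}\]
is positive and continuous for $x\ge0$, and $\ln\rho(x)=O(\log^3x/x)$ for $x\ge2$.
\end{lemma}

\begin{proof}
Positivity and continuity are clear, so it suffices to prove the estimate for large $x$. By \eqref{eq:F} and \eqref{eq:G},
\[k^xF(k^x)=\sum_{t\ge1}p(t)\,g(x-t),\qquad G(x)F(x)=\sum_{t\in\mathbb Z}F(x)\,g(x-t).\]
In each sum the terms with $t<x/2$ add up to $O(k^{-x/2})$, by Lemma \ref{lem:G}. For $t\ge x/2$, relation \eqref{eq:pF} and the bound on $F'$ give
\[|p(t)-F(x)|\le|p(t)-F(t)|+|F(t)-F(x)|=O\Big(\frac{\log x+|t-x|}{x^2}\Big).\]
We multiply by $g(x-t)\le k^{-|x-t|}$ and sum over $t$, obtaining
\[k^xF(k^x)-G(x)F(x)=O\Big(\frac{\log x}{x^2}\Big).\]
Dividing by $G(x)F(x)\ge\alpha c/(x\log^2x)$ gives $\rho(x)=1+O(\log^3x/x)$.
\end{proof}

We now correct $F$ so that the functional equation becomes exact. Let $E(x)=k^x$, let $E^j$ be the $j$-th iterate of $E$, and set
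\begin{equation}\label{eq:Psi}
\Psi(x)=F(x)\prod_{j\ge0}\rho\big(E^j(x)\big)\qquad(x\ge0).
\end{equation}

\begin{proposition}\label{prop:Psi}
The product \eqref{eq:Psi} converges, and $\Psi$ is positive and continuous on $[0,\infty)$. Moreover,
\begin{align}
\Psi(x)&=\frac{G(\log x)}{x}\,\Psi(\log x)&&(x\ge1),\label{eq:functional}\\
F(x)&=\Psi(x)\big(1+O(\log^3x/x)\big)&&(x\ge2).\label{eq:FPsi}
\end{align}
\end{proposition}

\begin{proof}
For $y\ge2$ we have $E(y)\ge2y$ and, by Lemma \ref{lem:rho}, $\ln\rho(y)=O(y^{-1/2})$. For every $x\ge0$ we have $E^2(x)\ge2$, hence $E^j(x)\ge2^{j-1}$ for $j\ge2$. So the series $\sum_j\ln\rho(E^j(x))$ converges uniformly on $[0,\infty)$, which proves the first claim.

For $x\ge2$, the term $j=0$ of this series is $O(\log^3x/x)$. The other terms add up to $O(k^{-x/2})$, since $E^j(x)\ge2^{j-1}k^x$ for $j\ge1$. This gives \eqref{eq:FPsi}. Finally, for $y\ge0$,
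\[\frac{\Psi(k^y)}{\Psi(y)}=\frac{F(k^y)}{F(y)\rho(y)}=\frac{G(y)}{k^y},\]
which is \eqref{eq:functional} with $x=k^y$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theor:main}
Let $n\ge2$ and $h=\log^*n$. The number of privileged words of length $n$ over $k$ letters is
\[
P(n)=\frac{k^n}{\Lambda(n)}\left(\prod_{i=1}^{h}G(n_i)\right)\Psi(n_h)\left(1+O\Big(\frac{\log^3n}{n}\Big)\right).
\]
Here $0<n_h\le1$, and the function $\Psi$ defined by \eqref{eq:Psi} is positive and continuous on $[0,1]$.
\end{theorem}

\begin{proof}
By \eqref{eq:pF}, Lemma \ref{lem:Fbounds} and \eqref{eq:FPsi}, we have $p(n)=\Psi(n)(1+O(\log^3n/n))$. The numbers $n_0,\dots,n_{h-1}$ are greater than $1$, so we can apply \eqref{eq:functional} to each of them in turn. For $0\le j\le h$ this gives
\begin{equation}\label{eq:partial}
p(n)=\Psi(n_j)\left(\prod_{i=1}^j\frac{G(n_i)}{n_{i-1}}\right)\left(1+O\Big(\frac{\log^3n}{n}\Big)\right).
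\end{equation}
The statement is the case $j=h$.
\end{proof}

The definition of $\Psi$ involves the whole sequence $P$. However, for a prescribed accuracy one fixed initial segment of the sequence suffices, no matter how large $n$ is.

\begin{corollary}\label{cor:finite}
Let $T$ be a sufficiently large integer, and put
\[F_T(x)=\sum_{t=1}^{2T}P(t)\,k^{-2t}\exp(-xk^{-t}).\]
Then $\Psi(x)=F_T(x)(1+O(\log^3T/T))$ for $T<x\le k^T$, and \eqref{eq:functional} determines $\Psi$ on $[0,1]$ with the same relative error. Moreover, if $n>T$ and $j$ is the least index such that $n_j\le k^T$, then, uniformly in $n$ and $T$,
\[P(n)=k^n\,F_T(n_j)\left(\prod_{i=1}^j\frac{G(n_i)}{n_{i-1}}\right)\left(1+O\Big(\frac{\log^3T}{T}\Big)\right).\]
\end{corollary}

\begin{proof}
For $T<x\le k^T$ we have $0\le F(x)-F_T(x)\le k^{-2T}\le x^{-2}$. The estimate for $\Psi(x)$ then follows from Lemma \ref{lem:Fbounds} and \eqref{eq:FPsi}. Every point of $[0,1]$ is sent into $(T,k^T]$ by some iterate of $E$, which proves the second claim. For the last one, note that $T<n_j\le k^T$ and use \eqref{eq:partial}.
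\end{proof}

\section{Extremal and average orders}\label{sec:order}

Each factor $G(n_i)$ in Theorem \ref{theor:main} stays in $[\alpha,\beta]$, but the number of factors is unbounded. We show that their oscillations can all be aligned.

\begin{theorem}\label{theor:order}
There are constants $c_1,c_2>0$ such that, for all $n\ge2$,
\begin{equation}\label{eq:order}
c_1\,\alpha^{\log^*n}\,\frac{k^n}{\Lambda(n)}\le P(n)\le c_2\,\beta^{\log^*n}\,\frac{k^n}{\Lambda(n)}.
\end{equation}
For every $\gamma\in[\alpha,\beta]$, there is an infinite set of integers $n$ on which
\begin{equation}\label{eq:gamma}
P(n)=\Theta\big(\gamma^{\log^*n}\,k^n/\Lambda(n)\big).
\end{equation}
Hence the set of limit points of $(P(n)\Lambda(n)/k^n)^{1/\log^*n}$ is exactly $[\alpha,\beta]$.
\end{theorem}

\begin{proof}
The function $\Psi$ lies between two positive constants on $[0,1]$, and $P(n)>0$ for all $n$. So Theorem \ref{theor:main} gives
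\begin{equation}\label{eq:theta}
\frac{P(n)\Lambda(n)}{k^n}=\Theta\Bigg(\prod_{i=1}^{\log^*n}G(n_i)\Bigg),
\end{equation}
and \eqref{eq:order} follows.

Let $\gamma\in[\alpha,\beta]$, and choose $y_1\in[2,3)$ with $G(y_1)=\gamma$. For $j\ge1$, let $y_{j+1}$ be the number in $[k^{y_j},k^{y_j}+1)$ that is congruent to $y_1$ modulo $1$. Then $G(y_j)=\gamma$ and $y_j\ge2^j$ for all $j$. Given $J\ge1$, let $n=\lceil k^{y_J}\rceil$. We claim that
\begin{equation}\label{eq:shadow}
0\le n_{J+1-j}-y_j\le3k^{-y_j}\qquad(1\le j\le J).
\end{equation}
Indeed, if $y\ge2$ and $k^y\le v\le k^y+2$, then
\[0\le\log v-y\le\frac{2}{k^y\ln k}\le3k^{-y}<1.\]
Taking $v=n$ proves \eqref{eq:shadow} for $j=J$. If \eqref{eq:shadow} holds for $j+1$, then $k^{y_j}\le n_{J-j}\le k^{y_j}+2$, and taking $v=n_{J-j}$ proves it for $j$.

By Lemma \ref{lem:G}, the function $\ln G$ is Lipschitz. Since $\sum_jk^{-y_j}$ converges, \eqref{eq:shadow} yields
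\[\sum_{i=1}^J\ln G(n_i)=J\ln\gamma+O(1).\]
Also $2\le n_J<4$, so $\log^*n$ is $J+1$ or $J+2$. Substituting in \eqref{eq:theta} and letting $J$ vary, we obtain \eqref{eq:gamma}. The last claim follows from \eqref{eq:order} and \eqref{eq:gamma}.
\end{proof}

Since $\alpha<\beta$, we have the following consequence.

\begin{corollary}
There is no constant $c$ such that $P(n)=\Theta(c^{\log^*n}k^n/\Lambda(n))$.
\end{corollary}

The oscillations disappear if we sum over $n$. The sum $S(x)=\sum_{1\le n\le x}p(n)$ is the expected number of non-empty privileged prefixes of a random word of length $\lfloor x\rfloor$.

\begin{proposition}\label{prop:average}
For $x\ge1$ one has $S(x)=\log^*x+O(1)$.
\end{proposition}

\begin{proof}
Let $x\ge k^2$ and $y=\log x$. By \eqref{eq:br}, $\sum_nb(n,u)=k^{-|u|}$. As $p(1)=1$, it follows that
\[S(x)=1+\sum_u\Big(k^{-|u|}-\sum_{n>x}b(n,u)\Big),\]
where $u$ ranges over the non-empty privileged words. By Theorem \ref{theor:transfer}, replacing each $b(n,u)$ with $k^{-2|u|}\exp(-nk^{-|u|})$ changes the right-hand side by $O(\log x/x)$. For $a=k^{-t}$ we have $a\sum_{n>x}e^{-na}=e^{-xa}+O(ae^{-xa})$, and the sum of $ae^{-xa}$ over $t\ge1$ is at most $\beta/x$. Therefore
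\[S(x)=1+\sum_{t\ge1}p(t)\big(1-\exp(-k^{y-t})\big)+O\Big(\frac{\log x}{x}\Big).\]
The factor $1-\exp(-k^{y-t})$ is within $k^{-|y-t|}$ of $1$ if $t\le y$, and of $0$ if $t>y$. Moreover, $p(t)=O(1/t)$ by Theorem \ref{theor:closed}. Hence
\[S(x)=1+S(\log x)+O(1/\log x).\]
We iterate this relation until the argument falls below $k^2$, which takes $\log^*x+O(1)$ steps. The arguments remain at least $2$ and are at least halved at each step, so the errors have a bounded sum.
\end{proof}

\section{The borders of a privileged word}\label{sec:borders}

By Lemma \ref{lem:root}, the non-empty borders of a privileged word are its root, the root of its root, and so on down to a letter. We show that their lengths typically follow the sequence $n_1,n_2,\dots$ So, up to a bounded number, there is one border for each factor $G(n_i)$ in Theorem \ref{theor:main}.

\begin{theorem}\label{theor:borders}
Let $n,M\ge1$. Among the privileged words of length $n$, the proportion of those whose number of non-empty borders differs from $\log^*n$ by more than $M$ is $O(M^{-1/3})$, uniformly in $n$.
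\end{theorem}

\begin{proof}
We may assume that $M$ is large. In particular, we assume that $M\ge4k^4$, that $\log^*(4M)\le M$, and that $2\log m\le m/2$ for all $m>M$. Let $I_m=[\frac12\log m,\,2\log m]$. Call a non-empty privileged word of length $m$ \emph{regular} if $m\le M$, or if $m>M$ and its root is regular and has length in $I_m$. Let $q(m)$ be the proportion of privileged words of length $m$ that are not regular.

Let $m>M$. We apply Corollary \ref{cor:language} to the set of non-empty privileged words that are not regular or have length outside $I_m$. By Lemma \ref{lem:G}, the sum of $g(\log m-t)$ over $t\notin I_m$ is $O(m^{-1/2})$. Thus
\[q(m)\,p(m)\le F(m)\max_{t\in I_m}q(t)+O(m^{-3/2}).\]
Using \eqref{eq:pF} and Theorem \ref{theor:NR}, we get $q(m)\le\max_{t\in I_m}q(t)+O(m^{-1/3})$. When this inequality is iterated, the length is at least halved at each step, and $q$ vanishes on $[1,M]$. Hence $q(n)=O(M^{-1/3})$.

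It remains to count the borders of a regular word of length $n$. If $n\le M$, both their number and $\log^*n$ lie in $[0,M]$. Otherwise, let $\ell_0=n,\ell_1,\ell_2,\dots$ be the lengths of the word and of its successive roots, and let $j$ be the least index such that $\ell_j\le M$. We claim that
\[n_i/4\le\ell_i\le4n_i\qquad(0\le i\le j).\]
This is clear for $i=0$. If it holds for some $i<j$, then $n_i>M/4\ge k^4$, so $n_{i+1}>4$. Since $\log4\le2$ and $\ell_{i+1}\in I_{\ell_i}$, we obtain
\[\frac{n_{i+1}}4\le\frac{n_{i+1}-2}2\le\ell_{i+1}\le2(n_{i+1}+2)\le4n_{i+1},\]
which proves the claim. In particular $4<n_j\le4M$, so $j\le\log^*n\le j+M$. The number of non-empty borders also lies between $j$ and $j+M$, because $\ell_j\le M$.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

By counting closed words according to their root, we have obtained asymptotic formulas for closed and for privileged words over every finite alphabet with at least two letters. The same periodic function $G$ governs both. It appears once for closed words and $\log^*n$ times for privileged words. For $k=2$ its oscillation is so small (Example \ref{ex:binary}) that it could hardly be detected in tables of $C(n)$ or $P(n)$.

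Some finer questions remain. We have shown that $\Psi$ is continuous and can be approximated from finitely many values of $P$, but we do not know whether it is differentiable at any point. It would also be interesting to refine Theorem \ref{theor:borders} by describing the possible limit distributions of the number of borders minus $\log^*n$.

\begin{thebibliography}{99}

\bibitem{BDF13} M.~Bucci, A.~De Luca, G.~Fici, Enumeration and structure of trapezoidal words, Theoret. Comput. Sci. 468 (2013) 12--22; arXiv:1203.1203.

\bibitem{CaDel01} A.~Carpi, A.~de Luca, Periodic-like words, periodicity, and boxes, Acta Inform. 37 (2001) 597--618.

\bibitem{FGD95} P.~Flajolet, X.~Gourdon, P.~Dumas, Mellin transforms and asymptotics: harmonic sums, Theoret. Comput. Sci. 144 (1995) 3--58.

\bibitem{FJPS16} M.~Forsyth, A.~Jayakumar, J.~Peltom\"aki, J.~Shallit, Remarks on privileged words, Internat. J. Found. Comput. Sci. 27 (2016) 431--442. Preprint version by M.~Forsyth, A.~Jayakumar, J.~Shallit, arXiv:1311.7403.

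\bibitem{Gab24} D.~Gabric, Asymptotic bounds for the number of closed and privileged words, Electron. J. Combin. 31 (2024); arXiv:2206.14273.

\bibitem{GuOd78} L.~J.~Guibas, A.~M.~Odlyzko, Maximal prefix-synchronized codes, SIAM J. Appl. Math. 35 (1978) 401--418.

\bibitem{GuOd81} L.~J.~Guibas, A.~M.~Odlyzko, String overlaps, pattern matching, and nontransitive games, J. Combin. Theory Ser. A 30 (1981) 183--208.

\bibitem{JaSz94} P.~Jacquet, W.~Szpankowski, Autocorrelation on words and its applications: analysis of suffix trees by string-ruler approach, J. Combin. Theory Ser. A 66 (1994) 237--269.

\bibitem{KLS13} J.~Kellendonk, D.~Lenz, J.~Savinien, A characterization of subshifts with bounded powers, Discrete Math. 313 (2013) 2881--2894.

\bibitem{NiRa18} J.~Nicholson, N.~Rampersad, Improved estimates for the number of privileged words, J. Integer Seq. 21 (2018); arXiv:1506.07847.

\bibitem{OdPo93} A.~M.~Odlyzko, B.~Poonen, Zeros of polynomials with $0,1$ coefficients, Enseign. Math. 39 (1993) 317--348.

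\bibitem{Pel13} J.~Peltom\"aki, Introducing privileged words: privileged complexity of Sturmian words, Theoret. Comput. Sci. 500 (2013) 57--67.

\bibitem{Ruk20} J.~Rukavicka, Upper bound for the number of closed and privileged words, Inform. Process. Lett. 156 (2020); arXiv:1911.11197.

\bibitem{Ruk23} J.~Rukavicka, Upper bound for the number of privileged words, Discrete Math. 346 (2023); arXiv:2205.12909.

\end{thebibliography}

\end{document}
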